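\documentclass[journal]{IEEEtran}
\usepackage{amssymb,amsmath,mathrsfs,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Rnn}{\bar{\mathbb R}_+^n}
\newcommand{\tV}{\tilde V}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Piecewise Linear in Rates Lyapunov Functions:\\ Short Proofs Without LaSalle's Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Al-Radhawi and Angeli showed that a Piecewise Linear in Rates (PWLR) Lyapunov function certifies the stability of a Chemical Reaction Network (CRN) for all monotone kinetics, and they characterized these functions by linear conditions. Short, self-contained proofs of both results are given. Stability follows from the fact that an Euler step of the linearized network is an average of projections which do not increase the function. The argument needs no invariance principle, and it removes LaSalle's condition from the hypotheses. The characterization follows by tracking one line segment through the partition, after two necessary corrections to its statement in the nonconvex case. Examples are discussed.
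\end{abstract}

\section{Introduction}

Lyapunov functions have long been the main tool for proving that a reaction network settles to equilibrium. The classical ones apply to complex-balanced Mass-Action systems \cite{horn} and to compartmental systems \cite{maeda}. In biochemical models, however, the rate laws are rarely known, and one wants a certificate that depends on the list of reactions alone.

Al-Radhawi and Angeli \cite{AA} found such certificates among the piecewise linear functions of the reaction rates. Their theory rests on two results. The \emph{stability theorem} \cite[Thm.~2, Cor.~3]{AA} says that a PWLR Lyapunov function gives stability and, under an additional LaSalle's condition, convergence. The \emph{characterization theorem} \cite[Thm.~4]{AA} says which candidates are Lyapunov functions.

The printed proof of the first is brief because it quotes Lyapunov's theorem and the invariance principle. The work lies in verifying LaSalle's condition, for which \cite[Prop.~7]{AA} gives a sufficient test, using Baire's theorem and a recursion over critical siphons. The proof of the second depends on two lemmas about cones, obtained by induction and elimination from repeated uses of Farkas' Lemma.

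Later work recast PWLR functions as common Lyapunov functions of rank-one linear systems, with the corresponding test deduced from that of \cite{AA}; see \cite{AA2}. The closest result to ours is \cite{AAS}, where logarithmic norms are used to show that a convex PWLR Lyapunov function makes the flow nonexpansive. Convergence is obtained there from the LaSalle test, from further graphical conditions, or from analyticity of the rates through \cite{JCB,DS}.

The following network shows a more direct route:
\begin{equation}\label{e.intro}
S+E\overset{R_1}{\longrightarrow}C\overset{R_2}{\longrightarrow}P+E,\qquad P\overset{R_3}{\longrightarrow}S.
\end{equation}
Pick a reaction and one of its reactants, and reset the rate of that reaction so that the reactant is balanced. The four possible moves are $r_1\leftarrow r_3$, $r_1\leftarrow r_2$, $r_2\leftarrow r_1$ and $r_3\leftarrow r_2$. None of them increases $\max_jr_j-\min_jr_j$. For any monotone kinetics, a short Euler step of the equation for the rates is a convex combination of these moves and the identity. Averaging of this kind forces the velocity of a bounded solution to zero.

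In this work, we carry out this argument for every PWLR Lyapunov function, convex or not. It proves the stability theorem without LaSalle's condition and without analyticity. We also prove the characterization theorem, replacing both cone lemmas by one observation about a segment. Beyond basic calculus, we use only the existence of supporting hyperplanes and Farkas' Lemma.

The ingredients have precedents. The projections appear in \cite{BG} and in \cite[Lemma~8]{AAS2}. Taking the convex hull of a level set is the device of \cite{B95} and \cite[Thm.~6]{AA}. The estimate on the velocity is a continuous-time form of Ishikawa's argument for averaged nonexpansive maps \cite{ishikawa}; see also \cite{BB}. Making one partial derivative large is an idea of \cite{AA}, and the segment argument is standard for hyperplane arrangements \cite{AM}. Convergence could also be deduced from nonexpansivity and the known bounds on periods of nonexpansive maps in polyhedral norms \cite{nussbaum}, but we do not need that theory. Our contribution is the short route obtained by combining these ideas.

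Section II fixes the model, Section III states the theorems, Section IV contains examples, and Section V concludes. All proofs are in the Appendix.

\paragraph*{Notation} We write $x\ge0$ if all entries of $x$ are nonnegative, $x>0$ if moreover $x\neq0$, and $x\gg0$ if all are positive. The closed nonnegative orthant is $\Rnn$. Interior and convex hull are written $A^\circ$ and $\co A$. The unit vectors are $e_j$, and $\mathbf 1$ is the vector of ones.

\section{Background on Reaction Networks}

Consider $n$ species and $\nu$ reactions
\[
\textstyle\sum_i\alpha_{ij}X_i\longrightarrow\sum_i\beta_{ij}X_i,\qquad j=1,\dots,\nu .
\]
Species $i$ is a \emph{reactant} of reaction $j$ if $\alpha_{ij}>0$. The stoichiometry matrix $\Gamma\ne0$ has entries $\beta_{ij}-\alpha_{ij}$ and rows $\gamma_i^T$. The concentrations obey
\begin{equation}\label{e.ode}
\dot x=\Gamma R(x),\qquad x(0)\in\Rnn .
\end{equation}
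As in \cite{AA}, $\mathscr K_\Gamma$ is the set of kinetics $R:\Rnn\to\bar{\mathbb R}_+^\nu$ such that:
\begin{enumerate}
\item[\bf A1.] $R$ is $\mathscr C^1$;
\item[\bf A2.] $R_j(x)=0$ when a reactant of $j$ is absent;
\item[\bf A3.] $\partial R_j/\partial x_i\ge0$, and $\partial R_j/\partial x_i\equiv0$ if $\alpha_{ij}=0$;
\item[\bf A4.] $\partial R_j/\partial x_i(x)>0$ if $\alpha_{ij}>0$ and $x\gg0$.
\end{enumerate}
The network is subject to the same two assumptions as there:
\begin{enumerate}
\item[\bf AG1.] $\alpha_{ij}\beta_{ij}=0$, so $\Gamma_{ij}=-\alpha_{ij}$ for reactants;
\item[\bf AG2.] $\Gamma v=0$ for some $v\gg0$.
\end{enumerate}
A solution remains in its \emph{stoichiometric class} $\mathscr C=(x(0)+\im\Gamma)\cap\Rnn$, which is closed and convex. Stability is always meant relative to this class. The network is \emph{conservative} if $d^T\Gamma=0$ for some $d\gg0$, in which case all classes are compact.

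\section{PWLR Lyapunov Functions}

\subsection{Definition}

Let $H$ have nonzero rows $h_1^T,\dots,h_p^T$ and satisfy $\ker H=\ker\Gamma$. Among the cones
\[
\cW_k=\{r\in\mathbb R^\nu:\Sigma_kHr\ge0\},\quad \Sigma_k=\diag(\sigma_{k1},\dots,\sigma_{kp}),
\]
with $\sigma_{ks}=\pm1$, let $\cW_1,\dots,\cW_m$ be those with nonempty interior, numbered so that $\cW_{m+1-k}=-\cW_k$. Their union is closed and contains all points off the hyperplanes $h_s^\perp$, so it is $\mathbb R^\nu$. Each of them contains $\ker\Gamma$.

A \emph{candidate} is a list of vectors $c_1,\dots,c_m$ with $c_{m+1-k}=-c_k$. Let $C$ be the matrix with rows $c_1^T,\dots,c_{m/2}^T$, and put
\begin{equation}\label{e.V}
\tV(r)=c_k^Tr\ \text{ for }r\in\cW_k,\qquad V(x)=\tV(R(x)).
\end{equation}
The function $\tV$ is \emph{continuous} if these formulas agree wherever two cones meet. With $\dot R=\frac{\partial R}{\partial x}\Gamma R$, set
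\begin{equation}\label{e.Vdot}
\dot V(x)=\max\{c_k^T\dot R(x):R(x)\in\cW_k\}.
\end{equation}

\begin{definition}\label{d.lyap}
$V$ is a \emph{PWLR Lyapunov function} if $\tV$ is continuous and, for all $R\in\mathscr K_\Gamma$ and $x\in\Rnn$, we have $V(x)\ge0$, with equality exactly when $\Gamma R(x)=0$, and $\dot V(x)\le0$.
\end{definition}

\begin{remark}\label{r.active}
The index set in \eqref{e.Vdot} is the one used in the proof of \cite[Thm.~4]{AA}. The definition printed in \cite{AA} maximizes over the larger set $\{k:c_k^TR(x)=V(x)\}$. A Lyapunov function in that sense is therefore one in ours. For convex $\tV$ the two notions coincide, since both maxima equal the one-sided derivative of $\tV$ in the direction $\dot R$.
\end{remark}

\begin{remark}
In \cite{AA}, a convex function may also be given directly as $\|CR(x)\|_\infty$, where $\ker C$ contains a vector $\gg0$. This case is included: take as rows of $H$ the nonzero differences of rows of $C$ and $-C$, so that $\ker H=\ker C$. For a Lyapunov function, $\ker C$ and $\ker\Gamma$ have the same positive vectors, because Mass-Action rates attain every $r\gg0$. These vectors span both kernels, so the kernels are equal.
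\end{remark}

\subsection{Lyapunov Functions and Stability}

\begin{theorem}[Stability]\label{t.stab}
Suppose that the network has a PWLR Lyapunov function. Fix $R\in\mathscr K_\Gamma$ and a class $\mathscr C$, and let $E$ be the set of equilibria in $\mathscr C$.
\begin{enumerate}
\item In a suitable norm on $\im\Gamma$, the distance between any two solutions in $\mathscr C$ is nonincreasing. In particular, $E$ and each of its points are Lyapunov stable.
\item If some solution in $\mathscr C$ is bounded, then every solution in $\mathscr C$ converges to a point of $E$.
\item If $x^*$ is an isolated point of $E$, then $E=\{x^*\}$ and $x^*$ is globally asymptotically stable in $\mathscr C$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains Theorem~2 and Corollary~3 of \cite{AA}. LaSalle's condition is not assumed, the limit is a single point, and part 3 needs no boundedness hypothesis. Solutions may start on the boundary or approach it.
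\end{remark}

\subsection{Checking Candidate PWLR Functions}

Two parallel rows of $H$, taken with their signs in $\Sigma_k$, are positive multiples of each other. Deleting one changes neither the cones nor the solvability of the conditions below. We therefore assume that no two rows are parallel.

Two cones $\cW_k,\cW_\ell$ are \emph{neighbors} if $\Sigma_k$ and $\Sigma_\ell$ differ in exactly one position, denoted $s_{k\ell}$. The positions that arise in this way for a given $k$ form the set $S_k$ of \emph{walls} of $\cW_k$. Finally, let
\[
J_{ki}=\{j:\alpha_{ij}>0,\ c_{kj}\ne0\},\qquad I_k=\{i:J_{ki}\neq\varnothing\}.
\]

\begin{theorem}[Characterization]\label{t.char}
The candidate \eqref{e.V} is a PWLR Lyapunov function if and only if the following hold for all $k$:
\begin{enumerate}
\item[\bf C1.] $c_k^T=\xi_k^T\Sigma_kH$ for some $\xi_k\gg0$.
\item[\bf C2.] $\ker C=\ker\Gamma$.
\item[\bf C3.] For each neighbor $\cW_\ell$ of $\cW_k$ there is $\eta_{k\ell}\in\mathbb R$ with $c_k-c_\ell=\eta_{k\ell}h_{s_{k\ell}}$.
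\item[\bf C4.] For each $i\in I_k$:
\begin{enumerate}
\item the $c_{kj}$, $j\in J_{ki}$, have a common sign $\nu_{ki}$;
\item $-\nu_{ki}\gamma_i^T=\lambda^T\Sigma_kH$ for some $\lambda=\lambda^{(ki)}\ge0$.
\end{enumerate}
\end{enumerate}
In C4 one can always choose $\supp\lambda^{(ki)}\subset S_k$. Given C3, $\tV$ is convex if and only if $\eta_{k\ell}\sigma_{ks_{k\ell}}\ge0$ for all neighbors. When $\tV$ is convex, $\xi_k>0$ suffices in C1.
\end{theorem}

\begin{remark}\label{r.fix}
Theorem~4 of \cite{AA} is printed with $\xi_k>0$ and with the larger index set of Remark~\ref{r.active}. Its necessity part, and its sufficiency part for convex $\tV$, follow from Theorem~\ref{t.char} exactly as printed. For nonconvex $\tV$, each of those two choices makes sufficiency false (Section~\ref{s.counter}). With $\xi_k\gg0$, C2 follows from C1; we keep it for comparison.
\end{remark}

\subsection{Existence of Convex PWLR Functions}

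The norm in Theorem~\ref{t.stab} also yields \cite[Thm.~6]{AA}.

\begin{corollary}\label{c.convex}
A network with a PWLR Lyapunov function has one of the form $\|C'R(x)\|_\infty$.
\end{corollary}

\section{Discussion and Examples}

\subsection{Why the Corrections Are Needed}\label{s.counter}

Consider $0\rightleftharpoons X_1$, $0\rightleftharpoons X_2$, with inflow rates $r_1,r_3$ and outflow rates $r_2,r_4$. Put $a=r_1-r_2$ and $b=r_3-r_4$, and let the rows of $H$ be the forms $a$, $b$, $a+b$, $a-b$. We use the kinetics $R(x)=(4,x_1,2,x_2^7)$.
\begin{enumerate}
\item The function $\tV=\min\{|a|,|b|\}$ satisfies C2--C4, and it satisfies C1 with unit vectors $\xi_k>0$. But $V$ vanishes at $x=(4,1)$, which is not an equilibrium.
\item The function $\tV=\min\{2|a|+|b|,\,|a|+2|b|\}$ satisfies C1--C4. At $x=(1,1)$ we have $(a,b)=(3,1)$ and $V=5$. The piece $2a-b$ belongs to a cone that does not contain $R(x)$, yet it also takes the value $5$. Its derivative is $-6+7>0$, so the larger index set would give $\dot V>0$.
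\end{enumerate}

\subsection{Networks with One Output Reaction per Species}

The max--min construction of \cite[Thm.~13]{AA} illustrates what is gained. Convergence and persistence now follow without examining ancestors or siphons. Network \eqref{e.intro} is a special case.

\begin{corollary}\label{c.maxmin}
Let $\ker\Gamma$ be spanned by $v\gg0$, and let each species be a reactant of exactly one reaction. Then
\[
V(x)=\max_jR_j(x)/v_j-\min_jR_j(x)/v_j
\]
is a PWLR Lyapunov function. If the network is conservative, every solution with $x(0)\gg0$ converges to an equilibrium $x^*\gg0$.
\end{corollary}

\section{Conclusions}

Both basic theorems on PWLR Lyapunov functions come from one sign condition, (D) below. Its dual form is the linear test C4. Its integrated form makes each short Euler step an average of nonexpansive projections, which gives stability and convergence. Once a PWLR Lyapunov function is known, the only remaining question for convergence in a class is whether the class contains an equilibrium.

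\section*{Appendix: Proofs}

We first eliminate the kinetics.

\begin{lemma}\label{l.kin}
Let $\tV$ be continuous. Then $V$ is a PWLR Lyapunov function if and only if, for all $k$:
\begin{enumerate}
\item[\rm(P)] $c_k^Tr=0$ on $\ker\Gamma$, and $c_k^Tr>0$ on $\cW_k\setminus\ker\Gamma$;
\item[\rm(D)] $c_{kj}\,\gamma_i^Tr\le0$ whenever $r\in\cW_k$ and $\alpha_{ij}>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sufficiency follows from A3 and
\begin{equation}\label{e.expand}
c_k^T\dot R=\sum_{\alpha_{ij}>0}\frac{\partial R_j}{\partial x_i}\,c_{kj}\,\gamma_i^TR .
\end{equation}
For necessity, take $r\gg0$ in $\cW_k$ and exponents $a_{ij}\ge1$. The kinetics $R_j(x)=r_j\prod_{i:\alpha_{ij}>0}x_i^{a_{ij}}$ belong to $\mathscr K_\Gamma$. At $x=\mathbf 1$ they give $R=r$ and $\partial R_j/\partial x_i=a_{ij}r_j$. Hence (P) holds at $r$, and letting one $a_{ij}\to\infty$ in \eqref{e.expand} gives (D) at $r$.

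In particular $c_k^Tv=0$. Adding a large multiple of $v$ makes any $r\in\cW_k$ positive, keeps it in $\cW_k$, and changes neither $c_k^Tr$ nor $\Gamma r$. So (P) and (D) hold on all of $\cW_k$.
\end{proof}

\paragraph*{Proof of Theorem \ref{t.stab}}
Call $K\in\mathbb R^{\nu\times n}$ \emph{admissible} if its entries are nonnegative and $K_{ji}=0$ whenever $\alpha_{ij}=0$. Put $L(K)=\sum_{i,j}\alpha_{ij}K_{ji}$.

\begin{lemma}\label{l.euler}
If $\tV$ is continuous and satisfies (P) and (D), there is a polyhedral norm on $\im\Gamma$ such that
\begin{equation}\label{e.euler}
\|z+\eps\Gamma Kz\|\le\|z\|
\end{equation}
for all $z\in\im\Gamma$, admissible $K$, and $\eps\ge0$ with $\eps L(K)\le1$.
\end{lemma}

\begin{proof}
By (P), $\tV(r)=U(\Gamma r)$, where $U$ is a function on $\im\Gamma$ that is continuous, even, linear on each cone $\Gamma\cW_k$, and positive away from $0$. Thus $G=\{U\le1\}$ is a symmetric neighborhood of $0$ and a finite union of polytopes. Take $\co G$ as the unit ball.

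For $\alpha_{ij}>0$ define the projection
\[
P_{ij}z=z+(z_i/\alpha_{ij})\,\Gamma e_j .
\]
Write $z=\Gamma r$ and $r_\theta=r+\theta(z_i/\alpha_{ij})e_j$. By AG1, $\gamma_i^Tr_\theta=(1-\theta)z_i$, which has the sign of $z_i$ for $0\le\theta<1$. While $r_\theta\in\cW_k$, the slope of $\theta\mapsto\tV(r_\theta)$ is $c_{kj}z_i/\alpha_{ij}$, and this is nonpositive by (D). Therefore $U(P_{ij}z)\le U(z)$. So the linear map $P_{ij}$ sends $G$ into itself, hence also $\co G$ into itself; that is, $\|P_{ij}z\|\le\|z\|$. Now \eqref{e.euler} follows from the convex combination
\[
z+\eps\Gamma Kz=(1-\eps L(K))z+\sum_{\alpha_{ij}>0}\eps\alpha_{ij}K_{ji}\,P_{ij}z .\qedhere
\]
\end{proof}

By Lemma~\ref{l.kin}, this norm is available under the hypothesis of the theorem.

\emph{Part 1.} The difference $z$ of two solutions in $\mathscr C$ satisfies $\dot z=\Gamma K(t)z$, where $K(t)$ is the average of $\partial R/\partial x$ over the segment joining them. This matrix is admissible, so \eqref{e.euler} gives $\|z(t+h)\|\le\|z(t)\|+o(h)$ as $h\downarrow0$. A continuous function with this property at every $t$ is nonincreasing. Taking one solution to be an equilibrium shows that the distance to each point of $E$, and hence to $E$, is nonincreasing.

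\emph{Part 2.} Let $x(t)$ be bounded. Its velocity $y=\dot x\in\im\Gamma$ satisfies $\dot y=\Gamma K(t)y$ with $K(t)=\frac{\partial R}{\partial x}(x(t))$. As in part 1, $\|y(t)\|$ is nonincreasing; call its limit $\mu$. Since $K(t)$ is bounded, \eqref{e.euler} provides one $\eps>0$ such that $\|y+\eps\dot y\|\le\|y\|$ at all times.

Fix $t,T>0$. Choose a linear functional $\varphi\le\|\cdot\|$ with $\varphi(y(t+T))=\|y(t+T)\|$, and put
\[
u(s)=\|y(t)\|-\varphi(y(s)),\qquad t\le s\le t+T .
\]
Then $u+\eps\dot u=\|y(t)\|-\varphi(y+\eps\dot y)\ge\|y(t)\|-\|y(s)\|\ge0$, so $e^{s/\eps}u(s)$ is nondecreasing. Since $0\le u(t+T)\le\|y(t)\|-\mu$, we get $u(s)\le e^{T/\eps}(\|y(t)\|-\mu)$ on the whole interval. Hence
\begin{align*}
\|x(t+T)-x(t)\|&\ge\int_t^{t+T}\varphi(y(s))\,ds\\
&\ge T\mu-Te^{T/\eps}\big(\|y(t)\|-\mu\big).
\end{align*}
Letting $t\to\infty$ shows that $T\mu$ is at most the diameter of the trajectory. As $T$ is arbitrary, $\mu=0$.

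Any limit point $x^*$ of $x(t)$ is therefore an equilibrium. By part 1, $\|x(t)-x^*\|$ is nonincreasing, so $x(t)\to x^*$. Every other solution in $\mathscr C$ stays within its initial distance of $x^*$. It is thus bounded, and converges by the same argument.

\emph{Part 3.} The constant solution $x^*$ is bounded, so $x(0)\mapsto\lim_{t\to\infty}x(t)$ maps $\mathscr C$ onto $E$. This map is continuous by part 1. Thus $E$ is connected, and its isolated point is its only point. Parts 1 and 2 give global asymptotic stability.\hfill$\blacksquare$

\paragraph*{Proof of Theorem \ref{t.char}}
We use Farkas' Lemma \cite[\S22]{rockafellar} in this form: if $g^Tr\ge0$ whenever $Ar\ge0$, then $g^T=\lambda^TA$ for some $\lambda\ge0$. Let $D_{k\ell}=\{s:\sigma_{ks}\ne\sigma_{\ell s}\}$.

\begin{lemma}\label{l.seg}
Any two cones $\cW_k,\cW_\ell$ are joined by a chain of neighbors in which each sign $s\in D_{k\ell}$ is switched once and no other sign is switched.
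\end{lemma}

\begin{proof}
Fix $b\in\cW_\ell^\circ$. Choose $a\in\cW_k^\circ$ with
\[
(h_s^Tb)(h_t^Ta)\ne(h_t^Tb)(h_s^Ta)\quad\text{for all }s\ne t .
\]
This excludes only finitely many hyperplanes, as no two rows are parallel. No two of the forms $h_s^Tr$ then vanish at the same point of the segment from $a$ to $b$. Each form is affine along the segment, so it changes sign once if $s\in D_{k\ell}$ and never vanishes otherwise. The cones visited form the chain.
\end{proof}

\emph{Continuity is equivalent to C3.} Let $\cW_k,\cW_\ell$ be neighbors and $s=s_{k\ell}$. A segment between their interiors meets $h_s^\perp$ at a point where all other defining inequalities are strict. So the two cones share a relatively open subset of $h_s^\perp$. Continuity forces $c_k-c_\ell$ to vanish on $h_s^\perp$, which is C3.

Conversely, for any $k,\ell$, summing C3 along the chain gives
\begin{equation}\label{e.sum}
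c_k-c_\ell=\sum_{s\in D_{k\ell}}\eta_sh_s ,
\end{equation}
where $\eta_s$ is the coefficient of the step that switches $s$. Every $h_s^Tr$ in this sum vanishes on $\cW_k\cap\cW_\ell$, so $\tV$ is continuous.

By Lemma~\ref{l.kin}, it remains to match (P) with C1--C2 and (D) with C4.

\emph{(P) is equivalent to C1, and implies C2.} Under C1, $c_k^Tr$ is a positive combination of all the $|h_s^Tr|$ for $r\in\cW_k$, which gives (P). Under (P), $c_k^Tr$ is positive on the compact set of unit vectors in $\cW_k\cap(\ker H)^\perp$. Hence $c_k^Tr\ge\delta\,\mathbf 1^T\Sigma_kHr$ on $\cW_k$ for some $\delta>0$, and Farkas' Lemma gives C1 with $\xi_k\ge\delta\mathbf 1$. Also, (P) says that every $c_k^Tr$ vanishes if $r\in\ker\Gamma$, and that some $c_k^Tr$ is positive otherwise. This is C2.

\emph{(D) is equivalent to C4.} Clearly C4 implies (D). Assume (D), and let $i\in I_k$. Since $\gamma_i\ne0$ by AG1, some $r\in\cW_k$ has $\gamma_i^Tr\ne0$. All $c_{kj}$ with $j\in J_{ki}$ have the opposite sign, which is C4a. Now (D) reads $-\nu_{ki}\gamma_i^Tr\ge0$ on $\cW_k$.

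Farkas' Lemma gives C4b with $\supp\lambda^{(ki)}\subset S_k$ once we know that $\cW_k$ equals
\[
\cW'=\{r:\sigma_{ks}h_s^Tr\ge0\text{ for all }s\in S_k\}.
\]
For $\ell\neq k$, the first step of the chain switches a wall in $D_{k\ell}$, so $\cW'$ misses $\cW_\ell^\circ$. Thus all points of $\cW'$ off the hyperplanes lie in $\cW_k$. They are dense in $\cW'$, which is convex and contains $\cW_k^\circ$. Hence $\cW'=\cW_k$.

\emph{Convexity.} A convex $\tV$ majorizes each $c_\ell^Tr$, since they agree on an open set. Then $(c_k-c_\ell)^Tr\ge0$ on $\cW_k$, which for neighbors means $\eta_{k\ell}\sigma_{ks_{k\ell}}\ge0$. Conversely, assume these inequalities. Sign $s$ still equals $\sigma_{ks}$ just before the step that switches it, so $\eta_s\sigma_{ks}\ge0$ in \eqref{e.sum}. Hence $c_k^Tr\ge c_\ell^Tr$ on $\cW_k$ for all $\ell$, and $\tV(r)=\max_\ell c_\ell^Tr=\|Cr\|_\infty$ is convex. In this case C2 alone implies (P), which proves the last assertion.\hfill$\blacksquare$

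\paragraph*{Proof of Corollary \ref{c.convex}}
The norm of Lemma~\ref{l.euler} is polyhedral, so $\|\Gamma r\|=\|C'r\|_\infty$ for some $C'$ with $\ker C'=\ker\Gamma$. Let $r=R(x)$ and $K=\frac{\partial R}{\partial x}(x)$. If a row $c^T$ of $\pm C'$ satisfies $c^Tr=\|\Gamma r\|$, then for small $\eps>0$
\[
c^T(r+\eps K\Gamma r)\le\|\Gamma r+\eps\Gamma K\Gamma r\|\le c^Tr .
\]
Thus $c^T\dot R(x)\le0$.\hfill$\blacksquare$

\paragraph*{Proof of Corollary \ref{c.maxmin}}
Put $w_j=r_j/v_j$, and let the rows of $H$ be the forms $w_j-w_\ell$, $j<\ell$. Continuity and (P) are clear. If $i$ is a reactant of $j$, then $\gamma_i^Tv=0$ reads $\alpha_{ij}v_j=\sum_\ell\beta_{i\ell}v_\ell$, so
\begin{equation}\label{e.avg}
\gamma_i^Tr=\textstyle\sum_\ell\beta_{i\ell}v_\ell\,(w_\ell-w_j).
\end{equation}
This is nonpositive when $w_j$ is maximal and nonnegative when $w_j$ is minimal, which is (D).

Let the network be conservative and $x(0)\gg0$. By Theorem~\ref{t.stab}, $x(t)$ tends to an equilibrium $x^*$. Write $x(0)-x^*=\Gamma r$ and choose $j$ with $w_j$ maximal. By \eqref{e.avg}, $x_i^*\ge x_i(0)>0$ for each reactant $i$ of $j$. A conservative network has no reaction without reactants, so A3 and A4 give $R_j(x^*)>0$. Since $R(x^*)$ is a multiple of $v$, all rates are positive at $x^*$. Every species is a reactant, so $x^*\gg0$ by A2.\hfill$\blacksquare$

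\end{document}
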